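\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\ex}{{\rm ex}}
\newcommand{\EX}{{\rm EX}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}
\title{Tur\'an number of the odd-ballooning of an arbitrary graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An odd-ballooning of a graph $H$ places every edge of $H$ on an odd cycle whose other vertices are new. Its Tur\'an number has been found for one family of graphs $H$ after another. We treat all graphs $H$ at once, assuming that the cycles have length at least five. For every $3$-chromatic $H$, we prove that the Tur\'an number is the larger of $\ex(n,H)$ and the size of an explicit join of a small graph with a bipartite Tur\'an graph, and we describe all extremal graphs. This follows from a general theorem on adding long ears to a graph, which needs no assumption on the decomposition family. For bipartite $H$, we reduce the problem to an explicit finite one, and solve it in closed form when $H$ has enough expansion. The applications include all $3$-chromatic cubic graphs, hypercubes of dimension at least five, and the classification of the extremal graphs for $K_{3,3}$ left open by Peng and Xia.
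\end{abstract}

\section{Introduction}
For a family $\mathcal L$ of graphs, the {\it Tur\'an number} $\ex(n,\mathcal L)$ is the largest size of an $n$-vertex graph with no subgraph in $\mathcal L$. The graphs attaining it are the {\it extremal graphs}, and they form the set $\EX(n,\mathcal L)$. Let $T_p(n)$ be the balanced complete $p$-partite graph on $n$ vertices and let $t_p(n)$ be its size. By the Erd\H{o}s-Stone-Simonovits theorem \cite{ES,ES1}, $\ex(n,L)=t_p(n)+o(n^2)$ whenever $\chi(L)=p+1$. Exact values are much rarer. Many of them come from a structure theorem of Simonovits \cite{S2}. It applies when the {\it decomposition family} of $L$ contains a linear forest, that is, when $L$ appears as soon as a suitable linear forest is placed inside one class of a large $T_p(n)$.

An {\it odd-ballooning} of a graph $H$ is obtained by adding, for each edge $xy$, an $x$--$y$ path of even length whose interior vertices are new. The path and the edge form the {\it odd cycle of $xy$}. Erd\H{o}s, F\"uredi, Gould and Gunderson \cite{EFGG} found the Tur\'an number when $H$ is a star and all the cycles are triangles. Later work covered other odd-balloonings of stars \cite{HQL,HQL1,Yuan3}, and those of paths and cycles \cite{ZKS}, trees \cite{ZC} and $K_{2,3}$ \cite{Yan}. Write $\otimes$ for the join, and let
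\[
g(n,q)=t_2(n-q+1)+(q-1)(n-q+1)
\]
be the size of $\overline K_{q-1}\otimes T_2(n-q+1)$.

\begin{theorem}[Peng-Xia \cite{PX}]
Let $2\le s\le t$ and $t\geq 3$, with $(s,t)\ne(2,3)$. If $F$ is an odd-ballooning of $K_{s,t}$ with cycles of length at least five, then $\ex(n,F)=g(n,s)+\binom{s-1}2+t^2-3t+3$ for large $n$.
\end{theorem}

For a general bipartite $H$, Zhai and Yuan \cite{ZY} gave bounds that differ by a constant. Less is known when $\chi(H)=3$. Fang, Huang, Lin and Shu \cite{FHLS} treated the join of a vertex with a union of non-trivial trees and even cycles, and Chen, Fang and Zhang \cite{CFZ} recently treated odd prisms. For a general $3$-chromatic $H$, the decomposition family of an odd-ballooning need not contain any forest. Then Simonovits' theorem does not apply, and the Tur\'an number exceeds $t_2(n)$ by a superlinear term whose order is usually unknown. We show that an exact answer, in terms of $H$ and $\ex(n,H)$, exists nevertheless.

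We need some definitions. The {\it weight} of $S\subset V(H)$ is
\[
w(S)=|S|+e(H-S).
\]
Suppose that $\chi(H)\le 3$. A {\it crosscut} is an independent set $S$ such that $H-S$ is bipartite. Let $\sigma$ be the least weight of a crosscut, and call a crosscut of this weight {\it minimum}. For bipartite $H$, this is the crosscut number from the study of hypergraph expansions \cite{KMV}. Put
\[
\B=\{H[S]:\ H-S\textrm{ is bipartite and } w(S)\le\sigma-1\}.
\]
Every member of $\B$ has an edge. If $\B=\emptyset$, then $\ex(\sigma-1,\B)=\binom{\sigma-1}2$.

Next, take $\overline K_{q-1}\otimes T_2(n-q+1)$ and let $W$ be the vertex set of $\overline K_{q-1}$. Choose a set $D$ of at most $r$ other vertices and change the adjacencies inside $W\cup D$ arbitrarily. Let $\G(n,q,r)$ be the family of all graphs so obtained, and let $c(F,q,r)$ be the maximum of $e(G)-g(n,q)$ over its $F$-free members. Once both large classes have $r+|V(F)|$ vertices, this number does not depend on $n$. It is a maximum over vertex-partitioned graphs of order at most $q-1+r$. Our main result is the following.

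\begin{theorem}\label{main}
Let $H$ be a graph without isolated vertices, and let $F$ be an odd-ballooning of $H$ with cycles of length at least five. Let $n$ be large.

\noindent{\rm(a)} If $\chi(H)\ge4$, then $\EX(n,F)=\EX(n,H)$.

\noindent{\rm(b)} Suppose that $\chi(H)=3$, or that $H$ is bipartite and has a minimum crosscut $S$ with $e(H-S)>0$. Then
\[
\ex(n,F)=\max\{\ex(n,H),\ g(n,\sigma)+\ex(\sigma-1,\B)\}.
\]
The extremal graphs are the graphs of this size among the members of $\EX(n,H)$ and the graphs $\Gamma\otimes T_2(n-\sigma+1)$ with $\Gamma\in\EX(\sigma-1,\B)$.

\noindent{\rm(c)} Suppose that $H$ has a minimum crosscut $A$ with $e(H-A)=0$, and let $k$ be the least degree of a vertex in $A$. Then every extremal graph lies in $\G(n,\sigma,2k(k-1))$, so $\ex(n,F)=g(n,\sigma)+c$ with $c=c(F,\sigma,2k(k-1))$. Moreover,
\[
\ex(\sigma-1,\B)\le c\le \ex(\sigma-1,\B)+(k-1)^2.
\]
\end{theorem}

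Every graph falls under one of the three parts. Part (a) is an easy observation. For bipartite $H$, the formula in (b) and the bounds in (c) are due to Zhai and Yuan \cite{ZY}, who state them through the decomposition family. Also, the theorem of Simonovits gives one extremal graph in $\G(n,\sigma,r)$ for an unspecified $r$. The main new statement is (b) for $\chi(H)=3$.

The next theorem makes the answer explicit for large classes of graphs.

\begin{theorem}\label{explicit}
Let $H$, $F$ and $n$ be as in Theorem \ref{main}.

\noindent{\rm(a)} If $\chi(H)=3$ and $H-S$ contains a cycle for every independent set $S$, then $\EX(n,F)=\EX(n,H)$.

\noindent{\rm(b)} If $\chi(H)=3$ and $H$ has a minimum crosscut $S$ such that each component of $H-S$ is a path or a star, then $\ex(n,F)=g(n,\sigma)+\ex(\sigma-1,\B)>\ex(n,H)$.

\noindent{\rm(c)} Let $H$ be bipartite with classes $A$ and $B$, let $a=|A|$, and let $k\ge2$ be the least degree in $A$. Suppose that
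\begin{equation}\label{hall}
|N(J)|\ge |J|+\max\{k-1,2k-4\}
\end{equation}
for every $J\subset A$ with $|J|\ge2$. Alternatively, suppose that $H$ is $k$-regular and that \eqref{hall} holds for every subset $J$ of $A$ or of $B$ with $2\le|J|\le(a+k-2)/2$. Then
\[
\ex(n,F)=g(n,a)+\binom{a-1}2+(k-1)^2.
\]
The extremal graphs are exactly those obtained from $K_{a-1}\otimes T_2(n-a+1)$ by embedding $K_{k-1,k-1}$ into one class of $T_2(n-a+1)$.
\end{theorem}

Part (b) covers the wheels, fans, books and friendship graphs of \cite{FHLS}. The first item below includes the odd prisms of \cite{CFZ}. The last one completes the classification for $K_{3,3}$, where Peng and Xia \cite{PX} found the first two constructions.

\begin{corollary}\label{examples}
Let $H$, $F$ and $n$ be as in Theorem \ref{main}.

\noindent{\rm(a)} If $H$ is cubic and $3$-chromatic, with independence number $\alpha$, then $\sigma=e(H)-2\alpha$ and $\ex(n,F)=g(n,\sigma)+\ex(\sigma-1,\B)$.

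\noindent{\rm(b)} If $H$ is the hypercube $Q_d$ with $d\ge5$, then $\ex(n,F)=g(n,2^{d-1})+\binom{2^{d-1}-1}2+(d-1)^2$.

\noindent{\rm(c)} If $H=K_{3,3}$, then the extremal graphs are exactly those obtained from $\Gamma\otimes T_2(n-2)$ by embedding $R$ into one class of $T_2(n-2)$, where $(\Gamma,R)$ is $(K_2,P_4)$, $(K_2,K_3)$ or $(\overline K_2,C_4)$.
\end{corollary}

Theorem \ref{main} rests on a result that is not restricted to odd-balloonings. A {\it long ear} of a graph $F_0$ is a path with at least four edges whose ends are distinct vertices of $F_0$ and whose interior vertices are new. An {\it ear extension} of $F_0$ is obtained by adding long ears with disjoint interiors. For a $3$-chromatic graph $F$, let $q(F)$ be the least size of an independent set $Z$ such that $F-Z$ is bipartite, and let
\[
\C(F)=\{F[Z]:\ F-Z\textrm{ is bipartite and }|Z|\le q(F)-1\}.
\]

\begin{theorem}\label{ears}
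Let $F_0$ be any graph with an edge, let $F$ be a $3$-chromatic ear extension of $F_0$, and let $q=q(F)$. There is a constant $r$ such that, for large $n$,
\[
\ex(n,F)=\max\{\ex(n,F_0),\ g(n,q)+c(F,q,r)\}.
\]
Suppose in addition that some independent set $Z_0$ of size $q$, with $F-Z_0$ bipartite, contains an interior vertex of an ear. Then $c(F,q,r)$ can be replaced by $\ex(q-1,\C(F))$, and each extremal graph lies in $\EX(n,F_0)$ or equals $\Gamma\otimes T_2(n-q+1)$ with $\Gamma\in\EX(q-1,\C(F))$.
\end{theorem}

Our results have two limits. For a bipartite graph outside Theorem \ref{main}(b) and Theorem \ref{explicit}(c), we leave the constant as a finite maximum. We also do not allow triangles. Remark 1 shows that every Tur\'an number of a bipartite graph occurs as the constant term, and Remark 2 shows that Theorem \ref{main} is false with triangles.

We write $\nu(G)$ for the matching number of $G$, $M_k$ for a matching with $k$ edges, and $P_k$ for a path with $k$ vertices. For disjoint vertex sets $X$ and $Y$, the number of edges inside $X$ is $e(X)$ and the number of non-adjacent pairs between $X$ and $Y$ is $\overline e(X,Y)$.

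Section 2 collects the tools. Theorems \ref{ears} and \ref{main} are proved in Sections 3 and 4, and the explicit formulas in Section 5.

\section{Preliminaries}
We use two classical results.

\begin{theorem}[Erd\H{o}s-Simonovits \cite{erdos67,erdos68,S1}]\label{stab}
Let $\chi(L)=p+1\ge3$ and $G\in\EX(n,L)$. Then $\delta(G)=(1-1/p)n+o(n)$, and $G$ can be turned into $T_p(n)$ by adding and deleting $o(n^2)$ edges.
\end{theorem}

\begin{theorem}[Chv\'atal-Hanson \cite{CH}]\label{CH}
A graph with matching number at most $\nu$ and maximum degree at most $\Delta$ has at most $\nu(\Delta+1)$ edges.
\end{theorem}

For the next two lemmas, let $L$ be any $3$-chromatic graph with $h$ vertices, let $n$ be large, and let $G\in\EX(n,L)$. Fix a maximum cut $V_1\cup V_2$ of $G$. An edge inside $V_1$ or $V_2$ is {\it inner}. Let $I$ be the number of inner edges. For a vertex $v$, let $d^*(v)$ be the number of inner edges at $v$, and let $\overline d(v)$ be the number of its non-neighbors in the other class.

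By Theorem \ref{stab}, $I=o(n^2)$ and $|V_i|=n/2+o(n)$. Since the cut is maximum, each vertex has at least $n/5$ neighbors in the other class. Since $e(G)\ge t_2(n)$, we have $\overline e(V_1,V_2)\le I$. Set
\[
\varepsilon=\frac1{100h},\qquad C=2h\varepsilon^{-2h}.
\]
Call $v$ {\it heavy} if $d^*(v)>\varepsilon n$, and {\it light} otherwise. By the minimum degree bound, $\overline d(v)\le2\varepsilon n$ for every light $v$.

Part (ii) of the following lemma is a form of the symmetrization used in \cite{S1,S2}.

\begin{lemma}\label{basic}
{\rm(i)} There are at most $C$ heavy vertices.

\noindent{\rm(ii)} Every vertex $v$ satisfies $\overline d(v)\le d^*(v)+3hI/n$.

\noindent{\rm(iii)} Let $x\ne y$ and $2\le\ell\le h$, where $\ell$ is even if $x,y$ lie in the same class and odd otherwise. If $\ell=2$, assume that $x$ or $y$ is light. Then there is an $x$--$y$ path of length $\ell$ whose interior avoids any given set of at most $3h$ vertices.
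\end{lemma}
\pf (i) Choose $h$ vertices from each class, uniformly and independently. With probability $1-o(1)$ they are distinct and span a $K_{h,h}$. A heavy vertex has at least $\varepsilon n$ neighbors in each class. So with probability at least $\varepsilon^{2h}/2$ the chosen vertices span a $K_{h,h}$ inside its neighborhood. As $L\subset K_{h,h,h}$, no $K_{h,h}$ lies in the neighborhoods of $h$ vertices. Taking expectations gives the bound.

(ii) Let $v\in V_1$, say. Choose the $h$ vertices $u_1,\ldots,u_h\in V_1\setminus\{v\}$ with the smallest values of $\overline d$. Each satisfies $\overline d(u_j)\le I/(|V_1|-h)\le3I/n$. Delete all edges at $v$ and join $v$ to the common neighbors of $u_1,\ldots,u_h$ in $V_2$. The new graph is $L$-free, because in a copy of $L$ we could replace $v$ by an unused $u_j$. As $G$ is extremal,
\[
|V_2|-\overline d(v)+d^*(v)=d_G(v)\ge|V_2|-3hI/n.
\]

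(iii) For $\ell=2$, the vertices $x$ and $y$ have at least $n/5-2\varepsilon n$ common neighbors. For $\ell\ge3$, start at $x$ and take $\ell-2$ steps across the cut, each to a new light vertex other than $y$ and outside the given set. This is possible by (i). Then apply the case $\ell=2$. \qed

\begin{lemma}\label{types}
For every constant $u$ there is $\gamma>0$ with the following property. If $n$ is large and $U\subset V(G)$ has at most $u$ vertices, then there are sets $U_i\subset U$ and $V_i^*\subset V_i\setminus U$ for $i=1,2$ such that $|V_i^*|\ge\gamma n$, every $v\in V_i^*$ has $N(v)\cap U=U_i$, and $|U_1\cap U_2|\le q(L)-1$. Moreover,
\[
e(G)\le\frac{n^2}4+\big(|U_1\cap U_2|-|U\setminus(U_1\cup U_2)|\big)\frac n2+\frac n{10}+e(V_1\setminus U)+e(V_2\setminus U).
\]
\end{lemma}
\pf Let $\gamma=1/(40(u+1)2^u)$. Call $N(v)\cap U$ the {\it type} of a vertex $v\notin U$. Among the types held by at least $\gamma n$ vertices of $V_i\setminus U$, let $U_i$ be a largest one, and let $V_i^*$ consist of those vertices. As $\overline e(V_1,V_2)=o(n^2)$, there is a $K_{h,h}$ between $V_1^*$ and $V_2^*$. Since $L\subset K_{q(L),h,h}$, we get $|U_1\cap U_2|\le q(L)-1$.

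For $i=1,2$, fewer than $2^u\gamma n$ vertices of $V_i\setminus U$ have a type larger than $U_i$. Together, these vertices send at most $n/20$ edges to $U$. Hence at most $(|U_1|+|U_2|)n/2+n/20+o(n)$ edges meet $U$. At most $(n-|U|)^2/4$ edges join $V_1\setminus U$ to $V_2\setminus U$. Adding these bounds gives the inequality. \qed

The last lemma translates the parameters of $F$ into those of $H$.

\begin{lemma}\label{translate}
Let $F$ be an odd-ballooning of $H$, where $\chi(H)\le3$ and $e(H)>0$. Then $\chi(F)=3$ and $q(F)=\sigma$. A graph on $\sigma-1$ vertices is $\C(F)$-free if and only if it is $\B$-free. If a minimum crosscut $S$ has $e(H-S)>0$, then some independent set $Z_0$ of size $\sigma$, with $F-Z_0$ bipartite, contains a new vertex.
\end{lemma}
\pf Suppose that $H-S$ is bipartite. Form $Z$ by adding to $S$ one new vertex from the odd cycle of each edge of $H-S$. Then $|Z|=w(S)$, and $F[Z]$ is $H[S]$ together with isolated vertices. The graph $F-Z$ consists of $H-S$ with pendant paths and separate paths, so it is bipartite.

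Conversely, suppose that $F-Z$ is bipartite and let $S=Z\cap V(H)$. Then $H-S$ is bipartite and $H[S]\subset F[Z]$. The odd cycle of each edge of $H-S$ has a new vertex in $Z$, so $w(S)\le|Z|$. All assertions follow from these two observations. \qed

\section{Proof of Theorem \ref{ears}}
\subsection{Proof of the lower bound}
An $F_0$-free graph is $F$-free, so $\ex(n,F)\ge\ex(n,F_0)$. By definition, $\ex(n,F)\ge g(n,q)+c(F,q,r)$ for every fixed $r$. Now let $\Gamma$ be a $\C(F)$-free graph on $q-1$ vertices. If $\Gamma\otimes T_2(n-q+1)$ contained $F$, then the vertices of $F$ lying in $\Gamma$ would induce a member of $\C(F)$. Hence this join is $F$-free, and
\begin{equation}\label{lb}
\ex(n,F)\ge g(n,q)+\ex(q-1,\C(F))=\frac{n^2}4+\frac{(q-1)n}2+O(1).
\end{equation}

\subsection{Proof of the upper bound}
Let $G\in\EX(n,F)$, and use the notation of Section 2 with $L=F$. Let $\mu$ be the larger of $\nu(G[V_1])$ and $\nu(G[V_2])$. Let $U$ be the vertex set of a maximum matching in $G[V_1]$ together with that of one in $G[V_2]$. Then $|U|\le4\mu$ and $U$ meets every inner edge. Lemma \ref{basic}(i) gives $I\le4\mu\varepsilon n+Cn$, so Lemma \ref{basic}(ii) gives
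\begin{equation}\label{miss}
\overline d(v)\le d^*(v)+\mu/2+3hC\qquad\textrm{for every vertex }v.
\end{equation}
This bound is the key to the proof. It says that a vertex with few inner edges is adjacent to a large part of a maximum inner matching, however many inner edges $G$ has.

\begin{claim}\label{dich}
If $\mu>4h+6hC$, then $G$ is $F_0$-free.
\end{claim}
\pf Let $Z$ be a set of at most $h$ vertices, let $x,y\in Z$ be distinct, and let $4\le\ell\le h$. We show that some $x$--$y$ path of length $\ell$ has no interior vertex in $Z$. The ears can then be added one by one to any copy of $F_0$, which proves the claim.

If $\ell$ has the parity required in Lemma \ref{basic}(iii), we are done. Assume that it has the other parity. If there is an inner edge $xx'$ with $x'\notin Z$, we follow it by an $x'$--$y$ path of length $\ell-1\ge3$ from Lemma \ref{basic}(iii). The same works at $y$. So we may assume that $d^*(x),d^*(y)\le h$. In particular, $x$ and $y$ are light. Let $M$ be a matching of $\mu$ inner edges, say in $V_1$. At most $h$ of them meet $Z$.

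\smallskip\noindent{\bf Case 1:} One of $x,y$ lies in $V_2$, say $y$. By \eqref{miss}, at most $h+\mu/2+3hC$ edges of $M$ contain a non-neighbor of $y$. Since $\mu>4h+6hC$, some edge $ab\in M$ avoids $Z$ and has both ends adjacent to $y$. As $a$ and $y$ lie in different classes and $x$ is light, Lemma \ref{basic}(iii) gives an $x$--$a$ path of length $\ell-2\ge2$ whose interior avoids $Z\cup\{b\}$. Continue it through $b$ to $y$.

\smallskip\noindent{\bf Case 2:} Both $x$ and $y$ lie in $V_1$. Then $\ell\ge5$ is odd. Take $ab\in M$ avoiding $Z$. By Lemma \ref{basic}(iii), we can join $x$ to $a$ by a path of length $2$ and then $b$ to $y$ by a path of length $\ell-3\ge2$, using only new interior vertices outside $Z$. Together with $ab$ they form the required path. \qed

If $G$ is $F_0$-free, then $G\in\EX(n,F_0)$ and the theorem holds for $G$. From now on assume that $G$ contains $F_0$. By Claim \ref{dich}, $\mu$ and $|U|$ are bounded by constants depending only on $F$. The sets $V_i\setminus U$ are independent. Hence \eqref{miss} gives a constant $K$ such that $\overline d(v)\le K$ for all $v\notin U$.

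Apply Lemma \ref{types} to $U$. Comparing its inequality with \eqref{lb}, we get $|U_1\cap U_2|=q-1$ and $U_1\cup U_2=U$. Define
\[
W=U_1\cap U_2,\qquad X_i=(V_i\setminus U)\cup(U_{3-i}\setminus W)\quad(i=1,2).
\]
These three sets partition $V(G)$, and $V_i^*\subset X_i$. By construction,
\begin{equation}\label{good}
\textrm{each vertex of }W\cup X_{3-i}\textrm{ has at most }K\textrm{ non-neighbors in }V_i^*.
\end{equation}
For a set $Y\supset W$, define a graph $G_Y$ on $V(G)$ as follows. It agrees with $G$ inside $Y$, and each vertex of $X_i\setminus Y$ has neighborhood exactly $W\cup X_{3-i}$.

\begin{claim}\label{fill}
The graph $G_Y$ is $F$-free. If $|Y|=O(1)$ and $e(G_Y)\ge e(G)$, then $G_Y$ is extremal and lies in $\G(n,q,|Y\setminus W|)$.
\end{claim}
\pf Suppose that $G_Y$ contains $F$. Keep the vertices of the copy that lie in $Y$, and place the others again, one at a time. A vertex from $X_i\setminus Y$ is sent to an unused vertex of $V_i^*$ that is adjacent in $G$ to its neighbors placed so far. These neighbors lie in $W\cup X_{3-i}$, so by \eqref{good} at most $hK+h$ choices are excluded. We obtain a copy of $F$ in $G$, a contradiction.

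If $e(G_Y)\ge e(G)$, then $G_Y$ is extremal. Suppose that $|X_1|\ge|X_2|+2$. Move a vertex of $X_1\setminus Y$ to $X_2$ and give it the neighborhood shared by the vertices of $X_2\setminus Y$. This gains an edge. It creates no $F$, since $|X_2\setminus Y|\ge h$. This is impossible, so by symmetry $|X_1|$ and $|X_2|$ differ by at most one. \qed

Taking $Y=W$ shows that $G[W]$ is $\C(F)$-free. Indeed, a copy of $F[Z]\in\C(F)$ in $W$ would extend to a copy of $F$ in $G_W$.

\begin{claim}\label{pattern}
There is a constant $r=r(F)$ such that $e(G)\le g(n,q)+c(F,q,r)$.
\end{claim}
\pf Let $U'$ consist of the vertices $v\in V_i\setminus U$, for $i=1,2$, with $|N(v)\cap U|>|U_i|$. Suppose that $h$ vertices of $V_i\setminus U$ have the same type $T$. They have $h$ common neighbors in $V_{3-i}^*$, so $|T\cap U_{3-i}|\le q-1$. Thus $|T|\le|U\setminus U_{3-i}|+q-1=|U_i|$. It follows that $|U'|\le2h2^{|U|}$.

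Let $Y=U\cup U'$. Passing from $G$ to $G_Y$ deletes no edge between $V_1\setminus U$ and $V_2\setminus U$, and it changes nothing inside $Y$. It gives each vertex of $V_i\setminus Y$ exactly $|U_i|$ neighbors in $U$, which is at least as many as before. Hence $e(G_Y)\ge e(G)$, and Claim \ref{fill} applies. \qed

This proves the first assertion of the theorem. For the second, let $z\in Z_0$ be an interior vertex of an ear $P$.

\begin{claim}\label{noedge}
Both $X_1$ and $X_2$ are independent.
\end{claim}
\pf Let $Z=Z_0\setminus\{z\}$. By the definition of $q$, the graph $F-Z$ is not bipartite, so $z$ lies on a cycle of $F-Z$. Such a cycle contains all of $P$, so $P$ avoids $Z$. Delete the interior of $P$ from $F-Z$ and properly $2$-color the rest. This coloring has no proper extension to $P$. Hence it has an extension in which the second edge of $P$ is the only monochromatic edge. The ends of that edge are interior vertices of $P$, so they have no neighbors in $Z$.

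Suppose that $ab$ is an edge inside $X_i$, and let $Y=W\cup\{a,b\}$. Put $Z$ in $W$ and the monochromatic edge on $ab$. Put the other vertices of its color in $X_i\setminus Y$, and the vertices of the other color in $X_{3-i}\setminus Y$. This embeds $F$ in $G_Y$, contrary to Claim \ref{fill}. \qed

Thus $G-W$ is bipartite and $G[W]$ is $\C(F)$-free. Therefore $e(G)\le g(n,q)+\ex(q-1,\C(F))$, with equality only if $G=\Gamma\otimes T_2(n-q+1)$ for some $\Gamma\in\EX(q-1,\C(F))$. With \eqref{lb}, this completes the proof. \qed

\section{Proof of Theorem \ref{main}}
Let $G\in\EX(n,F)$. If $\chi(H)\ge4$, then Theorem \ref{stab} gives $\delta(G)\ge2n/3-o(n)$. So any two vertices have at least $n/4$ common neighbors, and any copy of $H$ extends greedily to a copy of $F$. Thus $G$ is $H$-free. As every $H$-free graph is $F$-free, (a) follows.

If $\chi(H)=3$, then every crosscut $S$ has $e(H-S)>0$. Hence (b) follows from Lemma \ref{translate}, the lower bound in Section 3.1, and Theorem \ref{ears} with $F_0=H$.

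We turn to (c). Here $H$ is bipartite with classes $A$ and $B=V(H)\setminus A$, and $|A|=\sigma$. Put $m=k-1$. The lower bound for $c$ follows from \eqref{lb}. Since $\ex(n,H)=o(n^2)$, the graph $G$ contains $H$. So it has the partition $W\cup X_1\cup X_2$ of Section 3.2, where $|W|=\sigma-1$ and $G[W]$ is $\B$-free. Let $\nu_i=\nu(G[X_i])$.

\begin{claim}\label{star}
Let $v\in X_i$. Suppose that $G[X_i]$ contains a star with center $v$ and $s\ge0$ edges, and a matching of $t$ edges disjoint from this star. Suppose also that $G[X_{3-i}]$ contains a matching of $t'$ edges, each with an end adjacent to $v$. Then $s+t+t'\le m$. Moreover, $\nu_1+\nu_2\le m$.
\end{claim}
\pf Suppose not. We may assume that $i=1$ and $s+t+t'=k$. Let $Y$ consist of $W$, $v$ and the ends of these $k$ edges. Choose $x\in A$ of degree $k$. Give $x$ color $1$ and the vertices of $B$ color $2$. On each ear ending in $A\setminus\{x\}$, color the interior properly, starting from its end in $B$.

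Each of the $k$ ears at $x$ has even length at least four and ends of different colors. So it can be colored with exactly one monochromatic edge, in any position. Counting from $x$, choose the first edge on $s$ ears, the third edge on $t$ ears, and the second edge on $t'$ ears. These edges have colors $1$, $1$ and $2$, respectively. Neither their ends nor $x$ have a neighbor in $A\setminus\{x\}$.

Put $A\setminus\{x\}$ in $W$ and $x$ on $v$. Put the monochromatic edges on the given $k$ edges. For each of the last $t'$, place the end adjacent to $x$ on a neighbor of $v$. Put all other vertices of color $j$ in $X_j\setminus Y$. This embeds $F$ in $G_Y$, contrary to Claim \ref{fill}.

Finally, suppose that matchings in $X_1$ and $X_2$ have $k$ edges in total. By \eqref{good}, some $v\in V_1^*$ avoids the first and is adjacent to all vertices of the second. This contradicts the case $s=0$. \qed

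By Claim \ref{star} and Theorem \ref{CH}, there are at most $m(m+1)$ edges inside $X_1$ and $X_2$ together. Let $D$ be the set of their ends. Then $G\subset G_{W\cup D}$, so Claim \ref{fill} gives
\[
G=G_{W\cup D}\in\G(n,\sigma,2k(k-1)).
\]
This proves the first assertion of (c). Put $\beta=e(X_1)+e(X_2)-\overline e(X_1,X_2)$. Then
\begin{equation}\label{value}
e(G)=g(n,\sigma)+e(W)+\beta-\overline e(W,X_1\cup X_2).
\end{equation}
The estimate below is known in other forms \cite{HQL,ZC,ZY}. We include a proof, whose second case follows the counting in \cite{PX}.

\begin{claim}\label{beta}
We have $\beta\le m^2$. If $m\ge1$ and equality holds, then one of $X_1,X_2$ is independent and the edges inside the other form a $K_{m,m}$. If $m=2$ and neither set is independent, then $\beta\le2$.
\end{claim}
\pf If both sets are independent, then $\beta\le0$. Otherwise there are two cases.

\smallskip\noindent{\bf Case 1:} Exactly one set, say $X_1$, contains edges. Work inside $G[X_1]$, and let $v$ have the maximum degree $\Delta$, so $1\le\Delta\le m$. At most $\Delta^2$ edges meet $N(v)$. By Claim \ref{star}, the remaining edges have matching number at most $m-\Delta$. Theorem \ref{CH} gives
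\[
\beta\le\Delta^2+(m-\Delta)(\Delta+1)=m^2-(m-1)(m-\Delta)\le m^2.
\]
Equality forces $\Delta=m$. It also forces $N(v)$ to be an independent set of vertices of degree $m$ that meets every edge. The same then holds for $N(u)$, for any $u\in N(v)$. Hence the edges form a $K_{m,m}$.

\smallskip\noindent{\bf Case 2:} $\nu_1,\nu_2\ge1$, so $m\ge2$. For $v\in X_i$, let $\rho(v)=\max\{0,|N(v)\cap X_i|-m+\nu_{3-i}\}$. By Claim \ref{star}, at least $\rho(v)$ edges of a maximum matching in $X_{3-i}$ have no end adjacent to $v$. Thus $2\sum_{v\in X_i}\rho(v)\le\overline e(X_1,X_2)$ for each $i$. It follows that by deleting at most $\overline e(X_1,X_2)$ edges in total, we can reduce the maximum degree inside each $X_i$ to at most $m-\nu_{3-i}$. For $m=2$, at most two edges remain, so $\beta\le2$. For $m\ge3$, Theorem \ref{CH} and $\nu_1\nu_2\ge\nu_1+\nu_2-1$ give
\[
\beta\le(m+1)(\nu_1+\nu_2)-2\nu_1\nu_2\le(m-1)m+2<m^2.
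\]
This proves the claim. \qed

Claim \ref{beta} and \eqref{value} give the upper bound for $c$, and the proof of Theorem \ref{main} is complete. \qed

\noindent{\bf Remark 1:} Let $R$ be a bipartite graph with an edge, with classes $R_1,R_2$ and $N-1$ vertices, some of which may be isolated. For $i=1,2$, add $|R_i|+1$ new vertices joined to all of $R_i$. Add one isolated edge, and call the result $H$. In $K_{t,t+1}$, the only set of weight at most $t$ is the smaller class, which has weight $t$. Hence the sets of weight at most $N$ in $H$ consist of $V(R)$ and at most one end of the isolated edge. A class of the main part is a crosscut of weight $N+1$ that misses this edge. Theorem \ref{main}(b) now gives $\ex(n,F)=g(n,N+1)+\ex(N,R)$. So a closed formula for all bipartite $H$ would determine every Tur\'an number of every bipartite graph.

\medskip\noindent{\bf Remark 2:} Take a path $x_1\cdots x_6$, five vertices joined to $x_1,x_3,x_5$, and five more joined to $x_2,x_4,x_6$. Attach $35$ leaves to each of these ten vertices. The resulting graph $H$ is bipartite, and the ten vertices form a crosscut of weight $15$. Let $F$ be its odd-ballooning by triangles. Fill one class $V_1$ of $T_2(n)$ with disjoint copies of $K_{35}$. In a copy of $F$ in this graph, each of the ten vertices lies in more than $34$ otherwise disjoint triangles, so it lies outside $V_1$. Then $x_1,\ldots,x_6$ and the $30$ new vertices on the edges from them to the ten vertices lie in a single $K_{35}$, which is impossible. Hence $\ex(n,F)\ge n^2/4+17n/2-O(1)$, while $g(n,\sigma)\le n^2/4+7n$.

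\section{Proof of Theorem \ref{explicit} and Corollary \ref{examples}}
\noindent{\bf Proof of Theorem \ref{explicit}:} (a) There are graphs of girth greater than $|V(H)|$ with superlinearly many edges. Embed one into a class of $T_2(n)$. The result is $H$-free, because the vertices of a copy of $H$ in the other class would form an independent set whose deletion leaves a forest. Hence $\ex(n,H)-n^2/4$ is superlinear, and Theorem \ref{main}(b) applies.

\smallskip(b) Let $G\in\EX(n,H)$ and use Section 2 with $L=H$. Let $U$ be the set of heavy vertices and let $t=e(H-S)$. Any $h$ light vertices of one class have at least $h$ common neighbors in the other. So $G[V_i\setminus U]$ does not contain $H-S$. Embed the components of $H-S$ disjointly into this graph, one at a time. The process stops at some component $T$ with an edge, after fewer than $h$ vertices have been used. These vertices meet at most $h\varepsilon n$ inner edges, and the rest of $G[V_i\setminus U]$ is $T$-free. We have
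\begin{equation}\label{tree}
\ex(N,T)\le(e(T)-1)N/2\qquad\textrm{for all }N.
\end{equation}
This is immediate for stars, and for paths it is the Erd\H{o}s-Gallai theorem \cite{EG}. Thus $e(V_i\setminus U)\le(t-1)|V_i|/2+n/100$. As $q(H)\le|S|$ and $|S|+t=\sigma$, Lemma \ref{types} yields
\[
\ex(n,H)\le\frac{n^2}4+\frac{(\sigma-2)n}2+\frac n{10}+\frac n{50}<g(n,\sigma).
\]
Now apply Theorem \ref{main}(b). The same proof allows as components any trees that satisfy \eqref{tree}.

\smallskip(c) Under either hypothesis, Hall's theorem gives a matching that covers $A$. So every subset of $V(H)$ has weight at least $a$. Hence $\sigma=a$, the set $A$ is a minimum crosscut, and $\B=\emptyset$. Let $m=k-1$, and let $G_0$ be obtained from $K_{a-1}\otimes T_2(n-a+1)$ by embedding $K_{m,m}$ into one class. By \eqref{value} and Claim \ref{beta}, it is enough to prove that $G_0$ is $F$-free.

Suppose that $F\subset G_0$. Let $W$ be the vertex set of $K_{a-1}$ and let $S=V(H)\cap W$. The odd cycle of each edge of $H-S$ contains a new vertex in $W$ or an edge of $K_{m,m}$. At most $a-1-|S|$ of these cycles are of the first kind.

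Let $J=A\setminus S$, which is not empty. For each $y\in N(J)\setminus S$, choose an edge from $y$ to $J$ and take its odd cycle. Two such cycles can meet only in $J$, and each has one vertex in $J$. The number of them that contain an edge of $K_{m,m}$ is at least
\[
|N(J)|-|S\cap B|-(a-1-|S|)=|N(J)|-|J|+1.
\]
Choose one edge of $K_{m,m}$ from each of these cycles. If $J$ avoids one side of $K_{m,m}$, then the chosen edges have distinct ends on that side, so there are at most $m$ of them. Otherwise $J$ contains at least two vertices of $K_{m,m}$. Each chosen edge has an end outside $J$, and these ends are distinct, so there are at most $2m-2$ edges. Therefore
\[
|N(J)|\le|J|+k-2,\qquad\textrm{or}\qquad|J|\ge2\ \textrm{ and }\ |N(J)|\le|J|+2k-5.
\]
This is impossible if $|J|=1$, since then $|N(J)|\ge k$. It is also impossible if $J$ satisfies \eqref{hall}. So we are done under the first hypothesis.

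Let $H$ be $k$-regular and put $j=a-|S|$. The odd cycles are edge-disjoint, so
\[
kj\le e(H-S)\le(j-1)+m^2.
\]
Thus $j\le m-1$ and $|A\setminus S|+|B\setminus S|=a+j\le a+k-2$. Exchanging $A$ and $B$ if necessary, we may assume that $|J|\le(a+k-2)/2$. Then the second hypothesis gives the same contradiction. \qed

\noindent{\bf Proof of Corollary \ref{examples}:} (a) By a theorem of Matamala \cite{Mat}, every $K_4$-free graph of maximum degree three has a maximum independent set $S$ whose deletion leaves a forest. Each vertex outside $S$ has a neighbor in $S$, so this forest consists of paths. Every independent set $S'$ of a cubic graph has weight $e(H)-2|S'|$. Hence $S$ is a minimum crosscut, and Theorem \ref{explicit}(b) applies.

\smallskip(b) Let $p=d-1\ge4$. We use a known fact about cubes (compare \cite{Esf}): after deleting a set $Y$ of at most $2p-3$ vertices from $Q_p$, one component contains all remaining vertices but at most one. To see this, split $Q_p$ into two copies $Q',Q''$ of $Q_{p-1}$, where $Q'$ has at most $p-2$ vertices of $Y$. As $Q'$ is $(p-1)$-connected, $Q'-Y$ lies in one component. Suppose that two remaining vertices lie outside this component. Their closed neighborhoods in $Q''$ contain at least $2p-2$ vertices. For each of these, either it or its neighbor in $Q'$ belongs to $Y$. This contradicts $|Y|\le2p-3$.

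Deleting the last coordinate identifies each class of $Q_d$ with $V(Q_p)$. It identifies $N(J)$ with $J\cup Y$, where $Y$ is the set of neighbors of $J$ in $Q_p$ outside $J$. Suppose that $|J|\ge2$ and \eqref{hall} fails, so $|Y|\le2d-5=2p-3$. The set $J$ is a union of components of $Q_p-Y$, so it contains the large one. Hence
\[
|J|\ge2^p-2p+2>(2^p+p-1)/2=(a+k-2)/2.
\]
Thus Theorem \ref{explicit}(c) applies.

\smallskip(c) Here $\sigma=k=3$, and each listed graph has $g(n,3)+4$ edges. Suppose that one of them contains $F$, and let $S=V(H)\cap V(\Gamma)$. As in the proof of Theorem \ref{explicit}(c), at least $w(S)-2$ odd cycles of edges of $H-S$ contain an edge of $R$. If $|S|\le1$, then $w(S)-2\ge5>e(R)$. If $S$ is an adjacent pair, then $\Gamma=K_2$ and $w(S)-2=4>e(R)$. If $S$ is a non-adjacent pair, then three cycles that share only one vertex each contain an edge of $R$. So $R$ contains $K_{1,3}$, $P_3\cup K_2$ or $M_3$, which it does not. Hence all listed graphs are $F$-free.

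Now let $G$ be extremal. By \eqref{value}, $\beta\ge3$. By Claim \ref{beta}, we may assume that $X_2$ is independent. By Claim \ref{star}, $G[X_1]$ contains none of $K_{1,3}$, $P_3\cup K_2$ and $M_3$. So its edges form a $P_4$, a $K_3$ or a $C_4$. In the first two cases, \eqref{value} shows that $G$ is a listed graph.

In the third case, let the cycle be $v_1v_2v_3v_4$ and let $W=\{w_1,w_2\}$. By \eqref{value}, at most one pair meeting $W$ is non-adjacent. If $w_1w_2$ is not an edge, then $G$ is a listed graph. Otherwise, we may assume that the only possible non-adjacent pair meeting $W$ is $w_1v_1$. Then $\{w_1,v_1,v_3\}$ and $\{w_2,v_2,v_4\}$ span a $K_{3,3}$. Its ears can be routed alternately through $X_2$ and $X_1\setminus D$, so $F\subset G$, a contradiction. \qed

\noindent{\bf Remark 3:} Every forest $H$ is covered by Theorem \ref{main}(b) or Theorem \ref{explicit}(c). Indeed, suppose that the former does not apply, and let $A$ be a minimum crosscut. Then $A$ has no leaf, since removing a leaf would give a minimum crosscut that misses an edge. So $k\ge2$, and $|N(J)|\ge(k-1)|J|+1$ for non-empty $J\subset A$, which implies \eqref{hall}. For trees, $\sigma$ can be much smaller than both color classes. If the centers of two copies of $K_{1,N}$ are joined by a path of length three, then $\sigma=3$ and both classes have $N+2$ vertices. Thus, for such trees, the size of the smaller class in Theorem 5 of the arXiv version of \cite{ZC} has to be replaced by $\sigma$.

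\end{document}
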